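\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\jp}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global weak solutions of the Beris-Edwards system]{Global weak solutions of the Beris-Edwards system with general Landau-de Gennes energy in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Beris-Edwards system for Landau-de Gennes energies whose elastic coefficients depend on the $Q$-tensor. Under a structure condition, satisfied by coercive quartic energies with four non-zero elastic constants, we construct a global Leray-Hopf solution for all initial data of finite energy and every value of the alignment parameter. No defect measure appears in the equations. The main step is a small energy regularity theorem for general quadratic functionals in dimension three, which uses no monotonicity formula. It also gives global weak solutions of the gradient flows of these functionals, without the structure condition.
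\end{abstract}

\maketitle

\section{Introduction}

The theory of Beris and Edwards \cite{BE} describes a flowing nematic liquid crystal by a velocity $v$ and an order parameter $Q$. The latter takes values in the space $S_0$ of symmetric traceless $3\times3$ matrices. The classical elastic energy density of $Q$ is
\begin{equation}\label{cubic}
\frac{L_1}2|\D Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}+\frac{L_4}2Q_{lk}\p_lQ_{ij}\p_kQ_{ij},
\end{equation}
where repeated indices are summed. Only the last term distinguishes bend from splay, so a realistic model needs elastic coefficients that depend on $Q$. However, Ball and Majumdar \cite{BM} showed that for $L_4\ne0$ the energy with a polynomial bulk potential is unbounded from below.

Coercive substitutes for \eqref{cubic} with quartic terms were proposed by Golovaty, Novack and Sternberg \cite{GNS} and by Feng and Hong \cite{FH}. The density of \cite{FH} is
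\begin{equation}\label{FH}
f_{FH}=f_0(\D Q)+\frac{3L_4}{2s_+}
\begin{cases}
|Q\D Q|^2&\text{if }L_4\ge0,\\
|Q\D Q|^2-|Q|^2|\D Q|^2&\text{if }L_4<0.
\end{cases}
\end{equation}
Here $|Q\D Q|^2=Q_{ln}Q_{kn}\p_lQ_{ij}\p_kQ_{ij}$, the number $s_+>0$ is the equilibrium degree of order, and $f_0$ is a positive definite quadratic form with three elastic constants. Feng, Hong and Mei \cite{FHM} proved local existence of strong solutions of the corotational Beris-Edwards system with this density. They also proved convergence to the uniaxial system up to its first singular time. In this paper, we address existence for all time.

We work on the torus $\T^3$ with the energy
\[
E(Q)=\int_{\T^3}\big(f_E(Q,\D Q)+f(Q)\big)\,dx,\qquad f_E(Q,p)=\tfrac12A(Q)p\cdot p .
\]
The function $f\ge0$ is the usual quartic bulk potential, shifted by a constant and divided by any parameter $L>0$. We use only that $f\ge c|Q|^4-C$ and $|f'(Q)|\le C\jp Q^3$, where $c>0$ and $\jp Q=(1+|Q|^2)^{1/2}$. The molecular field is
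\begin{equation}\label{H}
H=\D\cdot\p_pf_E(Q,\D Q)-\p_Qf_E(Q,\D Q)-f'(Q),
\end{equation}
with all derivatives in $Q$ and $p$ taken within $S_0$. Let $D$ and $\Omega$ be the symmetric and skew-symmetric parts of $\D v=(\p_jv_i)$, and put $\tilde Q=Q+\frac13I$. For an alignment parameter $\xi\in\R$, set
\begin{align*}
S(\D v,Q)&=(\xi D+\Omega)\tilde Q+\tilde Q(\xi D-\Omega)-2\xi\tr(QD)\tilde Q,\\
\sigma^L&=QH-HQ-\xi(\tilde QH+H\tilde Q)+2\xi(Q\cdot H)\tilde Q,\\
\sigma^E_{ij}&=-\p_iQ\cdot\p_{p_j}f_E(Q,\D Q).
\end{align*}
The Beris-Edwards system reads
\begin{align}
\p_tv+v\cdot\D v-\Delta v+\D P&=\D\cdot(\sigma^E+\sigma^L),\label{BE1}\\
\D\cdot v&=0,\label{BE2}\\
\p_tQ+v\cdot\D Q-S(\D v,Q)&=H.\label{BE3}
\end{align}

For one elastic constant, global weak solutions were constructed by Paicu and Zarnescu \cite{PZ12,PZ11}; see \cite{ZSX} for arbitrary $\xi$. Huang and Ding \cite{HD} treated three constants with $L_4=\xi=0$. In these works $A$ is constant, so that the dissipation bounds $Q$ in $L^2_tH^2_x$. For $L_4\neq0$, Liu, Wu and Xu \cite{LWX} proved global existence in two dimensions when $Q$ is small in $L^\infty$. We know of no global result for large data in three dimensions when $A$ depends on $Q$.

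The obstacle is that \eqref{H} is then an elliptic system with quadratic growth in the gradient. A bound for $H$ in $L^2$ gives no bound for $\D^2Q$, and neither $\p_Qf_E$ nor $\sigma^E$ is weakly continuous. For harmonic maps, such terms are handled by monotonicity formulas \cite{CS,Ev,Be}, but none is available for anisotropic energies. In the Ericksen-Leslie theory, a similar difficulty led to the measure-valued solutions of \cite{La}.

We assume that $A$ is a symmetric matrix of class $C^1$ and that, for some $\alpha,\Lambda>0$ and $\kappa\in\{0,1\}$,
\begin{equation}\label{A}
\alpha\jp Q^{2\kappa}|p|^2\le f_E(Q,p)\le\Lambda\jp Q^{2\kappa}|p|^2,\qquad |A'(Q)|\le\Lambda\jp Q^\kappa .
\end{equation}
For the Beris-Edwards system we take $\kappa=1$ and add the structure condition
\begin{equation}\label{M}
\frac d{dt}\Big|_{t=1}f_E(tQ,tp)=2f_E+Q\cdot\p_Qf_E\ge\alpha\jp Q^2|p|^2 .
\end{equation}
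Since $|Q\D Q|^2\le\frac23|Q|^2|\D Q|^2$, both conditions hold in the following cases.
\begin{itemize}
\item[(a)] $f_E=f_{FH}$ with any $L_4<0$.
\item[(b)] $f_E=f_{FH}+\chi(|Q|^2)|\D Q|^2$ with any $L_4\ge0$. Here $\chi$ is smooth and nondecreasing, vanishes on an arbitrarily long interval $[0,R_0^2]$, and equals the identity near infinity. One may also take $\chi(t)=\sigma(t-\frac23s_+^2)$ with small $\sigma>0$. Neither choice changes the energy of uniaxial fields of order $s_+$, provided $R_0\geq s_+$.
\item[(c)] $f_E$ is \eqref{cubic} plus $\frac{L_5}2|Q|^2|\D Q|^2$, where the first three terms of \eqref{cubic} are at least $\frac{\lambda_0}2|\D Q|^2$ with $\lambda_0>0$, and $3L_4^2<16\lambda_0L_5$.
\end{itemize}

We call $(Q,v)$ a \emph{global weak solution} if, for every $T>0$,
\begin{gather*}
\jp QQ\in L^\infty(0,T;H^1),\qquad H\in L^2(0,T;L^2),\\
v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),
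\end{gather*}
the pair $(Q,v)$ is weakly continuous in time in $L^2$, and \eqref{H}--\eqref{BE3} hold in the sense of distributions. Equation \eqref{BE1} is tested with divergence-free fields. All terms are integrable, because $Q\in L^\infty(0,T;L^{12})$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\T^3)$, and $\mathcal E(t)=E(Q(t))+\frac12\|v(t)\|^2$. Our main result is the following.

\begin{theorem}[Global existence]\label{thm1}
Assume \eqref{A} with $\kappa=1$ and \eqref{M}, and let $\xi\in\R$. Let $\jp{Q_0}Q_0\in H^1(\T^3;S_0)$ and $v_0\in L^2(\T^3;\R^3)$ with $\div v_0=0$. Then the Beris-Edwards system has a global weak solution with initial data $(Q_0,v_0)$ such that
\begin{equation}\label{EI}
\mathcal E(t)+\int_s^t\big(\|\D v\|^2+\|H\|^2\big)\,dt'\le\mathcal E(s)
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t>s$. For almost every $t$, the map $Q(t)$ is locally H\"older continuous outside a closed set of $\HH^1$-measure zero.
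\end{theorem}

Without the fluid, condition \eqref{M} is not needed, and $S_0$ can be replaced by any Euclidean space.

\begin{theorem}\label{thm2}
Let $f_E$ satisfy \eqref{A} on $\R^N\times\R^{N\times3}$ with $\kappa\in\{0,1\}$. Let $f\in C^1(\R^N)$ satisfy $f\ge0$ and $|f'(Q)|\le\Lambda\jp Q^3$. If $\jp{Q_0}^\kappa Q_0\in H^1(\T^3;\R^N)$, then the gradient flow $\p_tQ=H$ has a global weak solution with $Q(0)=Q_0$ and
\[
E(Q(t))+\int_0^t\|\p_tQ\|^2\,dt'\le E(Q_0)\qquad\text{for all }t>0 .
\]
For almost every $t$, the map $Q(t)$ is locally H\"older continuous outside a closed set of finite $\HH^1$-measure.
\end{theorem}

Theorem \ref{thm2} is an analogue of the existence theorem of Chen and Struwe \cite{CS} for non-diagonal quadratic functionals. Such flows have been studied in two space dimensions (cf. \cite{Ar}).

Both theorems rest on an elliptic estimate. Let $F(z,p)=\frac12a(z)p\cdot p$ on $\R^N\times\R^{N\times3}$, where $a$ is symmetric and of class $C^1$, and
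\begin{equation}\label{a}
\lambda|p|^2\le a(z)p\cdot p\le\Lambda|p|^2,\qquad|a'(z)|\le\Lambda
\end{equation}
with $\lambda>0$. The stress tensor is $\sT_{ij}=F\delta_{ij}-p_i\cdot\p_{p_j}F$. In dimension three,
\begin{equation}\label{trace}
\tr\sT=F,\qquad|\sT|\le C_1F,\qquad C_1=C_1(\lambda,\Lambda).
\end{equation}
A map $u\in H^1(U;\R^N)$ is a \emph{stationary solution} with force $h\in L^2(U)$ if
\begin{gather}
\int_U\big(a(u)\D u\cdot\D\varphi+\p_zF(u,\D u)\cdot\varphi\big)\,dx=\int_Uh\cdot\varphi\,dx,\label{EL}\\
\p_j\sT_{ij}(u,\D u)=h\cdot\p_iu\quad\text{in }\mathcal D'(U),\label{stat}
\end{gather}
where \eqref{EL} holds for all compactly supported $\varphi\in H^1\cap L^\infty$. Given a constant $C_0$, we call $u$ \emph{tame} if there is some finite $K\ge1$ such that
\begin{equation}\label{tame}
\int_{B_r}F(u,\D u)\,dx\le\frac{C_0}{r^2}\int_{B_{2r}}|u-u_{B_{2r}}|^2\,dx+Kr^2
\end{equation}
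for all balls $B_{2r}\subset U$ with $r\le1$. Here $u_B$ denotes the mean over $B$. Smooth solutions with bounded gradient are stationary and tame, and so are the minimizers in Lemma \ref{min} below. Put
\[
\Psi(x,r)=\Psi(B_r(x))=\frac1r\int_{B_r(x)}F(u,\D u)\,dy+\sqrt r .
\]

\begin{theorem}[Small energy regularity]\label{thm3}
There are positive constants $\e_0,\gamma,C$, depending only on $N,\lambda,\Lambda,C_0,M$, with the following property. Let $u$ be a tame stationary solution in $B_r(x)\subset\R^3$ with $\|h\|_{L^2}\le M$ and $\Psi(x,r)\le\e_0$. Then
\begin{equation}\label{holder}
[u]_{C^\gamma(B_{r/4}(x))}\le Cr^{-\gamma}\,\Psi(x,r)^{1/2}.
\end{equation}
\end{theorem}

The point is that the constants do not depend on $K$. In particular, \eqref{holder} is an a-priori estimate for all smooth solutions. For minimizers, such an estimate is due to Giaquinta and Giusti \cite{GG}. For stationary harmonic maps it is due to Evans \cite{Ev} and Bethuel \cite{Be}, who use the monotonicity formula.

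We outline the proof of Theorem \ref{thm3}. The first key step is to blow up along balls of nearly least density among those where the density fails to decay. This choice gives a lower density bound for the defect measure. The defect of the stress is divergence free, so the defect measure is carried by curves. The second key step is to minimize the energy per unit length among thin cylinders that transmit a force along their axis. A blow-up along nearly minimal cylinders is exactly one straight line. One half of such a cylinder is therefore again nearly minimal, and we can descend to arbitrarily small scales. This contradicts \eqref{tame}.

The use of defect measures follows Lin \cite{Lin}. The reduction of a flow to elliptic estimates at almost every time follows Lin and Wang \cite{LW}. Deriving rectifiability from a divergence constraint and a density bound is in the spirit of \cite{AS,DDG}. Condition \eqref{M} is a one-sided condition of the type familiar for elliptic systems (cf. \cite{Gi}). The two minimizations, which replace the monotonicity formula, appear to be new.

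\begin{remark}
For $L_4>0$, the unmodified density \eqref{FH} is not covered, because its ellipticity ratio is unbounded as $|Q|\to\infty$. Example (b) changes it only where $|Q|>R_0$, and $R_0$ may be taken far beyond the physical range $|Q|<1$. We make no claim about uniqueness, or about the uniaxial limit after the first singular time.
\end{remark}

\begin{remark}
Theorem \ref{thm3} confines any loss of compactness to a set of finite length. This is enough to pass to the limit in \eqref{H}. Condition \eqref{M} serves to exclude concentration on that set, which would be seen by the stress $\sigma^E$.
\end{remark}

The paper is organized as follows. Section 2 contains a-priori estimates, and Section 3 the proof of Theorem \ref{thm3}. Section 4 establishes strong convergence of sequences of stationary solutions. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5.

\section{A-priori estimates}

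\subsection{Properties of the density}
We first reduce \eqref{A} to \eqref{a}. The map $\Phi(Q)=\jp Q^\kappa Q$ is a diffeomorphism of $\R^N$, where $N=5$ in the case of $S_0$. Its differential is symmetric, with eigenvalues in $[\jp Q^\kappa,2\jp Q^\kappa]$, and $|D^2\Phi|\le C$. Define $F$ by
\[
F\big(\Phi(Q),D\Phi(Q)p\big)=f_E(Q,p).
\]
By \eqref{A}, the coefficient $a$ of $F$ satisfies \eqref{a} with new constants. If $\kappa=1$, then $\jp{\Phi(Q)}$ is comparable to $\jp Q^2$, and
\begin{equation}\label{decay}
|a'(z)|\le C\jp z^{-1}.
\end{equation}
We write $u=\Phi(Q)$ throughout, and we associate with a field $H\in L^2$ the force
\begin{equation}\label{h}
h=-D\Phi(Q)^{-1}\big(H+f'(Q)\big).
\end{equation}
If $u\in H^1(\T^3)$, then $Q\in L^6$, and so $h\in L^2$.

\begin{lemma}\label{test}
Let $u=\Phi(Q)\in H^1(\T^3)$ satisfy \eqref{EL} with $h\in L^2$. If $h$ is given by \eqref{h}, then \eqref{H} holds in the sense of distributions. If $\kappa=1$, then
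\begin{equation}\label{radial}
\int_{\T^3}\big(2f_E+Q\cdot\p_Qf_E\big)\,dx=\int_{\T^3}h\cdot D\Phi(Q)Q\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa=0$ there is nothing to prove. Let $\kappa=1$. We claim that every $\varphi\in H^1$ with $|\varphi|\le C\jp u$ is admissible in \eqref{EL}. Indeed, test with $\zeta(u/R)\varphi$, where $\zeta\in C_c^\infty(\R^N)$ equals $1$ on the unit ball. We have $|\p_zF||\varphi|\le C|\D u|^2$ by \eqref{decay}, and
\[
|\D(\zeta(u/R))||\varphi|\le C|\D u|1_{\{|u|\ge R\}}.
\]
The claim follows as $R\to\infty$ by dominated convergence.

Now take $\varphi=D\Phi(Q)\psi$, with $\psi$ smooth or $\psi=Q$. By the chain rule, the left side of \eqref{EL} equals $\int(\p_pf_E\cdot\D\psi+\p_Qf_E\cdot\psi)\,dx$. This gives both assertions.
\end{proof}

\begin{lemma}\label{min}
Let $s>0$ and $g\in L^2(\T^3)$. The functional $E(Q)+\frac1{2s}\|Q-g\|^2$ has a minimizer in the class $\Phi(Q)\in H^1$. For any minimizer, put $H=(Q-g)/s$. Then $u=\Phi(Q)$ is a tame stationary solution with force \eqref{h}, and $C_0$ depends only on the constants in \eqref{a}.
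\end{lemma}

\begin{proof}
In terms of $u$, the functional is $\int(F(u,\D u)+G(x,u))\,dx$, where
\[
G\ge0,\qquad|\p_uG|\le C_s(\jp u^3+|g|),\qquad\p_uG(x,u(x))=-h(x).
\]
A minimizing sequence is bounded in $H^1$, so the direct method gives a minimizer. The variations $u+t\varphi$ yield \eqref{EL}.

Let $\phi_t$ be the flow of a smooth vector field $X$. The curve $t\mapsto Q\circ\phi_t$ is differentiable in $L^2$. Differentiating the functional along it gives
\[
-\int\sT:\D X\,dx+\int\big(H+f'(Q)\big)\cdot(X\cdot\D Q)\,dx=0,
\]
which is \eqref{stat}.

To prove \eqref{tame}, let $r\le t<t'\le2r$ and $\bar u=u_{B_{2r}}$. Compare $u$ with $u+\zeta(\bar u-u)$, where $\zeta$ is a cut-off function between $B_t$ and $B_{t'}$. With $\mathcal G=C_s(\jp u^3+\jp{\bar u}^3+|g|)$, we obtain
\begin{align*}
\int_{B_t}|\D u|^2\le{}&C\int_{B_{t'}\setminus B_t}|\D u|^2+\frac C{(t'-t)^2}\int_{B_{2r}}|u-\bar u|^2\\
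&+C\int_{B_{2r}}\mathcal G|u-\bar u| .
\end{align*}
The last integral is at most $r^{-2}\int_{B_{2r}}|u-\bar u|^2+r^2\int_{B_{2r}}\mathcal G^2$. Since $u\in L^6$, the integral of $\mathcal G^2$ is bounded independently of the ball. Hole filling and the usual iteration in $t,t'$ (cf. \cite{GG}) give \eqref{tame}.
\end{proof}

\subsection{Some blow-up estimates}
Write $y=(y',y_3)$, and let $U$ be the unit ball $B_1$ or the cylinder
\[
Z=\{|y'|<1,\ |y_3|<1\}.
\]
Let $u_k$ be tame stationary solutions with forces $\|h_k\|_{L^2}\le M$. Their coefficients $a_k$ and their constants $K_k$ in \eqref{tame} may vary with $k$, while $N,\lambda,\Lambda,C_0$ are fixed. Consider similarities $\iota_k(y)=x_k+\rho_kR_ky$, with $R_k\in SO(3)$, that map $U$ into the domain of $u_k$. Suppose that for some numbers $\e_k\to0$,
\begin{equation}\label{scal}
\sqrt{\rho_k}\le\e_k^2,\qquad\sup_k\frac1{\rho_k\e_k^2}\int_{\iota_k(U)}F\,dx<\infty .
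\end{equation}
With $c_k$ the mean of $u_k\circ\iota_k$ over $U$, define
\begin{equation}\label{norm}
w_k=\frac{u_k\circ\iota_k-c_k}{\e_k},\qquad
\mu_k=\frac{\rho_k^2}{\e_k^2}(F\circ\iota_k)\,dy,\qquad
\sT_k=\frac{\rho_k^2}{\e_k^2}R_k^T(\sT\circ\iota_k)R_k\,dy .
\end{equation}

\begin{lemma}\label{blow}
Along a subsequence, $w_k\rightharpoonup w$ in $H^1(U)$. The limit solves $\div(a_0\D w)=0$ for a constant matrix $a_0$ satisfying \eqref{a}. Let $F_0$ and $\sT_0$ be the density and the stress of $a_0$. Then the following hold.
\begin{itemize}
\item[(i)] As measures in $U$,
\[
\mu_k\rightharpoonup\mu=F_0(\D w)\,dy+\nu,\qquad\sT_k\rightharpoonup\sT_0(\D w)\,dy+\sS,
\]
where
\[
\nu\ge0,\qquad\tr\sS=\nu,\qquad|\sS|\le C_1\nu,\qquad\div\sS=0 .
\]
\item[(ii)] If $\rho_k\le K_k^{-4}$ for infinitely many $k$ in the subsequence, then
\[
\mu(B_s(y))\le Cs^3\sup_{B_{2s}(y)}|\D w|^2\qquad\text{whenever }B_{2s}(y)\Subset U.
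\]
\item[(iii)] If the $w_k$ are equicontinuous on a ball $V\subset U$, then $\nu(V)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde a_k(y)$ be the coefficient $a_k(u_k(\iota_k(y)))$, written in the rotated frame. It differs from a constant matrix by at most $C\e_k|w_k|$. Hence, along a subsequence, $\tilde a_k\to a_0$ boundedly and almost everywhere.

The rescaled force $\tilde h_k=\rho_k^2\e_k^{-1}h_k\circ\iota_k$ satisfies
\[
\|\tilde h_k\|_{L^2(U)}^2\le M^2\rho_k\e_k^{-2}\to0 .
\]
By \eqref{EL} and \eqref{stat},
\[
|\div(\tilde a_k\D w_k)|\le C\e_k|\D w_k|^2+|\tilde h_k|,\qquad|\div\sT_k|\le|\tilde h_k||\D w_k| .
\]
Both right sides tend to zero in $L^1(U)$. So $w$ solves the linear system. In particular, $w$ is smooth and $\div\sT_0(\D w)=0$.

The measures $\mu_k$ and $\sT_k$ are quadratic in $\D w_k=\D w+\D(w_k-w)$. The mixed terms converge weakly to zero, since $\tilde a_k\D w\to a_0\D w$ in $L^2$. Thus $\nu$ and $\sS$ are the limits of the density and the stress of $\tilde a_k$, evaluated at $\D(w_k-w)$. Now \eqref{trace} gives (i).

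Under the hypothesis of (ii), the last term of \eqref{tame} rescales to
\[
K_k\rho_k\e_k^{-2}s^2\le\rho_k^{1/4}s^2\to0 .
\]
Since $w_k\to w$ in $L^2$, we get $\mu(B_s)\le C_0s^{-2}\int_{B_{2s}}|w-w_{B_{2s}}|^2$. This implies (ii).

In case (iii), $w_k\to w$ locally uniformly in $V$. Test the equation of $w_k$ with $\zeta^2(w_k-w)$, where $\zeta\in C_c^\infty(V)$. This gives $\int\zeta^2|\D(w_k-w)|^2\to0$.
\end{proof}

Solutions of the linear system satisfy the interior estimate
\begin{equation}\label{int}
\sup_{U'}|\D w|^2\le C(U')\,\mu(U)\qquad\text{for }U'\Subset U .
\end{equation}
Take $U=B_1$ with $\mu(B_1)\le1$. If $\nu=0$, or if the conclusion of (ii) holds, then $\mu(\overline B_\theta)\le C_2\theta^3$ for all $\theta\le\frac1{16}$. Here $C_2$ depends only on $N,\lambda,\Lambda,C_0$. We fix $\theta\le\frac1{16}$ so that
\[
C_2\theta^2+\sqrt\theta<\tfrac12,
\]
and we call a ball $B_r(x)$ \emph{bad} if $\Psi(x,\theta r)>\frac12\Psi(x,r)$.

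\begin{lemma}\label{bad}
Let $B_{r_k}(x_k)$ be bad balls for $u_k$ with $\e_k^2:=\Psi(x_k,r_k)\to0$. Then $r_k>K_k^{-4}$ for large $k$, and $\nu\neq0$ in every blow-up limit along these balls.
\end{lemma}

\begin{proof}
Condition \eqref{scal} holds with $\rho_k=r_k$, and $\mu_k(B_1)\le1$. As the balls are bad, $\theta^{-1}\mu_k(B_\theta)+\sqrt\theta>\frac12$. So every limit satisfies $\theta^{-1}\mu(\overline B_\theta)+\sqrt\theta\ge\frac12$. By the choice of $\theta$, this excludes $\nu=0$. It also excludes the hypothesis of Lemma \ref{blow}(ii) along any subsequence.
\end{proof}

\begin{lemma}\label{iter}
Suppose that no ball $B\subset B_r(x)$ with $\Psi(B)\le2\Psi(x,r)$ is bad. Then \eqref{holder} holds, with $\theta^{2\gamma}=\frac12$.
\end{lemma}

\begin{proof}
For $y\in B_{r/2}(x)$ we have $\Psi(y,r/2)\le2\Psi(x,r)$. By induction,
\[
\Psi(y,\theta^jr/2)\le2^{1-j}\Psi(x,r)\qquad\text{for all }j\ge0 .
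\]
Morrey's lemma gives \eqref{holder}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We use the following consequence of \cite[Theorem 8.7]{AK}, which states that a normal $1$-current concentrated on a set of $\sigma$-finite $\HH^1$-measure is rectifiable.

\begin{lemma}\label{rect}
Let $X$ be a finite $\R^3$-valued measure on an open set in $\R^3$. Suppose that $\div X=0$ and that $X$ is concentrated on a Borel set of finite $\HH^1$-measure. Then $X=\beta e\,\HH^1\llcorner\Gamma$, where $\Gamma$ is countably $1$-rectifiable, $e$ is a unit approximate tangent of $\Gamma$, and $\beta$ is a scalar function.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
By Lemma \ref{iter}, it suffices to show that $\Psi$ has a uniform positive lower bound on bad balls. Suppose it does not. Then there are solutions $u_k$, as in Section 2.2, and bad balls for $u_k$ on which $\Psi\to0$.

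\medskip\noindent{\bf Step 1. Bad balls of least density.}
For each $k$, consider the bad balls that are contained in the given one and on which $\Psi$ is no larger. By Lemma \ref{bad}, for large $k$ they all have radius greater than $K_k^{-4}$. Since $\Psi\ge\sqrt r$, the infimum of $\Psi$ over these balls is positive. Choose one of them, $B^k$, on which $\Psi$ is at most twice the infimum, and put $\e_k^2=\Psi(B^k)$. Then $\e_k\to0$, and
\begin{equation}\label{least}
\text{no ball }B\subset B^k\text{ with }\Psi(B)<\tfrac12\e_k^2\text{ is bad.}
\end{equation}

These numbers $\e_k$ are kept for the rest of the proof. By a \emph{limit} we mean a limit in Lemma \ref{blow}, normalized with these $\e_k$, along regions $\iota_k(U)\subset B^k$. The first condition in \eqref{scal} is then automatic. By Lemma \ref{bad}, the balls $B^k$ themselves give a limit with $\nu\ne0$. We pass to the corresponding subsequence.

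\medskip\noindent{\bf Step 2. Every limit has a rectifiable defect.}
Suppose that $\overline B_s(y)\subset U$ and $s^{-1}\mu(\overline B_s(y))+\sqrt s<\frac14$. Then $\Psi(\iota_k(B_s(y)))<\frac14\e_k^2$ for large $k$. By \eqref{least} and Lemma \ref{iter}, the $w_k$ are uniformly H\"older continuous on $B_{s/4}(y)$. Lemma \ref{blow}(iii) shows that $y\notin\supp\nu$. Since $\D w$ is locally bounded, we conclude that
\[
\liminf_{s\to0}\frac{\nu(B_s(y))}s\ge\frac14\qquad\text{for every }y\in\supp\nu .
\]
Hence $\HH^1(\supp\nu)<\infty$.

Apply Lemma \ref{rect} to each row of $\sS$, and recall that $\nu=\tr\sS$. We obtain a countably $1$-rectifiable set $\Gamma\subset U$, with unit tangent $e$, and a vector function $b$ such that
\begin{equation}\label{curve}
\sS=b\otimes e\,\HH^1\llcorner\Gamma,\qquad\nu=\vartheta\,\HH^1\llcorner\Gamma,\qquad\vartheta=b\cdot e\ge\tfrac18 .
\end{equation}
The lower bound holds because $\nu(B_s(y))/2s\to\vartheta(y)$ for $\HH^1$-almost every $y\in\Gamma$.

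\medskip\noindent{\bf Step 3. Tubes of least energy.}
Fix a function $\varphi(y)=\varphi_1(y')\varphi_2(y_3)$ in $C_c^\infty(Z)$ such that
\[
0\le\varphi_1\le1,\qquad\varphi_1=1\text{ for }|y'|\le\tfrac12,\qquad\varphi_2\ge0,\qquad\int\varphi_2=1 .
\]
Let $\eta\in(0,\frac14)$ be a constant, depending only on $N,\lambda,\Lambda$ and $\varphi$, which is chosen in Step 4.

Let $\mathcal C=\iota(Z)\subset B^k$ be a cylinder, where $\iota$ is a similarity with ratio $\rho$. We call $\rho$ the radius of $\mathcal C$. Let $\mu^{\mathcal C}$ and $\sT^{\mathcal C}$ be the measures on $Z$ defined from $u_k$, $\iota$ and $\e_k$ as in \eqref{norm}. The normalized energy per unit length is
\[
m(\mathcal C)=\frac12\mu^{\mathcal C}(Z)=\frac1{2\rho\e_k^2}\int_{\mathcal C}F\,dx .
\]
We call $\mathcal C$ a \emph{tube} for $u_k$ if
\begin{equation}\label{tube}
m(\mathcal C)\ge\frac1{16},\qquad
\mu^{\mathcal C}(\{|y'|>\eta\})\le\eta\,m(\mathcal C),\qquad
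\int_Z\varphi\,d\sT^{\mathcal C}_{33}\ge\frac12m(\mathcal C).
\end{equation}

\smallskip\noindent\emph{Claim.} Consider any limit. For $\HH^1$-almost every $y\in\Gamma$ and every $\delta>0$, the map $u_k$ has a tube with $m\le\vartheta(y)+\delta$ for all large $k$ in the subsequence defining the limit.

\smallskip
Let $y$ be a point at which $\nu$ has an approximate tangent line and which is a Lebesgue point of $d\sS/d\nu$. Rotate so that $e(y)=e_3$. By \eqref{curve}, the dilations of $\mu$ and of the limit stress about $y$ converge to $\vartheta(y)\HH^1$ and $b(y)\otimes e_3\,\HH^1$ on the vertical axis. Moreover $b_3(y)=\vartheta(y)\ge\frac18$.

Consider a sufficiently small cylinder centered at $y$ with axis $e_3$, whose boundary is $\mu$-null. The limit measures satisfy the three inequalities in \eqref{tube} strictly on it, with the second one taken over the closed shell. They also satisfy $m<\vartheta(y)+\delta$. These strict inequalities persist for large $k$, which proves the Claim.

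\smallskip
Let $m_k$ be the infimum of $m$ over all tubes for $u_k$. Applying the Claim to the limit of Step 1 shows that $m_k$ is bounded. Pass to a subsequence with $m_k\to m_*\in[\frac1{16},\infty)$. By the Claim again, every limit along a further subsequence satisfies
\begin{equation}\label{mult}
\vartheta\ge m_*\qquad\HH^1\text{-almost everywhere on }\Gamma .
\end{equation}

For each $k$, start from a tube with $m\le m_k+1/k$. As long as its radius exceeds $K_k^{-4}$ and there is a tube of half the radius with no larger $m$, replace it by that tube. This process ends after finitely many steps. We obtain tubes $\mathcal C_k$ of radius $\rho_k$ with $m(\mathcal C_k)\to m_*$, such that for each $k$
\begin{equation}\label{stop}
\begin{gathered}
\text{either }\rho_k\le K_k^{-4},\\
\text{or no tube of radius }\rho_k/2\text{ has }m\le m(\mathcal C_k).
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 4. The limit along $\mathcal C_k$ is a straight line.}
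Take a limit along $\mathcal C_k$, with $U=Z$. From \eqref{tube},
\begin{equation}\label{limtube}
\begin{gathered}
\mu(Z)\le2m_*,\qquad\mu(\{|y'|>\eta\})\le\eta m_*,\\
\int\varphi\,\sT_0(\D w)_{33}\,dy+\int\varphi\,d\sS_{33}\ge\frac{m_*}2 .
\end{gathered}
\end{equation}
We estimate the first integral by the second inequality on $\{|y'|>\eta\}$, and by \eqref{int} on $\{|y'|\le\eta\}$. This gives
\[
\int\varphi|\sT_0(\D w)|\,dy\le C\eta m_* .
\]

Let $\beta$ be the push-forward of $\varphi_1\sS_{33}$ under $y\mapsto y_3$. For $\chi\in C_c^\infty(-1,1)$, test the third row of $\div\sS=0$ with $\varphi_1(y')\chi(y_3)$. Since $\D\varphi_1$ is supported in $\{|y'|>\eta\}$, we find
\[
\Big|\int\chi'\,d\beta\Big|=\Big|\sum_{j=1,2}\int\chi\,\p_j\varphi_1\,d\sS_{3j}\Big|\le C\eta m_*\sup|\chi| .
\]
Thus $\beta$ is a function of total variation at most $C\eta m_*$. By \eqref{limtube}, $\int\varphi_2\beta\ge(\frac12-C\eta)m_*$. These constants depend only on $N,\lambda,\Lambda$ and $\varphi$. We fix $\eta$ so small that the two estimates force $\beta>0$ almost everywhere on $(-1,1)$.

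It follows that $\Gamma$ meets the plane $\{y_3=t\}$ for almost every $t\in(-1,1)$. By \eqref{mult} and the area formula,
\begin{align*}
2m_*\ge\mu(Z)\ge\nu(Z)&\ge m_*\HH^1(\Gamma)\ge m_*\int_\Gamma|e\cdot e_3|\,d\HH^1\\
&=m_*\int_{-1}^1\#\big(\Gamma\cap\{y_3=t\}\big)\,dt\ge2m_* .
\end{align*}
Equality holds throughout. Therefore $\D w=0$, we have $\vartheta=m_*$ and $e=\pm e_3$ almost everywhere on $\Gamma$, and almost every horizontal plane meets $\Gamma$ exactly once. In particular $m_*\ge\frac18$.

By \eqref{curve}, $\sS_{31}=\sS_{32}=0$ and $\sS_{33}=\nu$. The equation $\div\sS=0$ now gives $\p_3\nu=0$. Almost every horizontal slice of $\nu$ is a single atom of mass $m_*$. Consequently
\begin{equation}\label{line}
\mu=\sS_{33}=m_*\HH^1\llcorner\big(\{y_0'\}\times(-1,1)\big)
\end{equation}
for some $y_0'$. The second inequality in \eqref{limtube} shows that $|y_0'|\le\eta$.

\medskip\noindent{\bf Step 5. The contradiction.}
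The measure \eqref{line} violates the conclusion of Lemma \ref{blow}(ii). So $\rho_k>K_k^{-4}$ for large $k$.

Consider the two disjoint cylinders
\[
Z^\pm=\{|y'-y_0'|<\tfrac12,\ 0<\pm y_3<1\}\subset Z,
\]
and their images $\mathcal C_k^\pm\subset\mathcal C_k$, which have radius $\rho_k/2$. By definition, $m(\mathcal C_k^\pm)=\mu_k(Z^\pm)$. Hence, for every $k$,
\begin{equation}\label{half}
m(\mathcal C_k^+)+m(\mathcal C_k^-)\le\mu_k(Z)=2m(\mathcal C_k).
\end{equation}

By \eqref{line}, the set $Z^\pm\cap\{|y'-y_0'|<\eta/2\}$ has $\mu_k$-measure at least $m_*-o(1)$. On the other hand, $\mu_k(Z)\to2m_*$. It follows that
\[
m(\mathcal C_k^\pm)\to m_*\ge\tfrac18,\qquad\mu^{\mathcal C_k^\pm}(\{|y'|>\eta\})\to0 .
\]
Also, \eqref{line} and $\D w=0$ give $\int\varphi\,d\sT_{33}^{\mathcal C_k^\pm}\to m_*$. Thus both $\mathcal C_k^+$ and $\mathcal C_k^-$ are tubes for large $k$. By \eqref{half}, one of them has $m\le m(\mathcal C_k)$. This contradicts \eqref{stop} and proves the theorem.
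\end{proof}

\section{Strong convergence}

In this section, $F$ is the density obtained from $f_E$ in Section 2.1, and $C_0$ is fixed.

\begin{prop}\label{compact}
Let $u_k=\Phi(Q_k)$ be tame stationary solutions on $\T^3$ with forces $h_k$. Suppose that $u_k\rightharpoonup u=\Phi(Q)$ in $H^1$ and $h_k\rightharpoonup h$ in $L^2$.
\begin{itemize}
\item[(i)] The limit $u$ satisfies \eqref{EL} on $\T^3$ with force $h$. It is locally H\"older continuous outside a closed set $\Sigma$ with $\HH^1(\Sigma)<\infty$.
\item[(ii)] If $\kappa=1$ and \eqref{M} holds, then $u_k\to u$ strongly in $H^1$, and $\HH^1(\Sigma)=0$.
\end{itemize}
\end{prop}

\begin{proof}
We may pass to subsequences. Let $F(u_k,\D u_k)\,dx\rightharpoonup\mu$. Take $\e_0$ from Theorem \ref{thm3} with $M=\sup_k\|h_k\|$, and define
\[
\Sigma=\big\{x:\ r^{-1}\mu(\overline B_r(x))+\sqrt r\ge\e_0\ \text{ for all }0<r<\tfrac14\big\}.
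\]
The set $\Sigma$ is closed, and a covering argument gives $\HH^1(\Sigma)\le C\mu(\Sigma)/\e_0$.

If $x\notin\Sigma$, Theorem \ref{thm3} applies to $u_k$ on a fixed ball about $x$ for all large $k$. So $u_k\to u$ uniformly near $x$, and $u$ is H\"older continuous there. Test \eqref{EL} for $u_k$ with $\zeta^2(u_k-u)$, where $\zeta$ is a cut-off function supported near $x$. The quadratic term tends to zero by uniform convergence, and we obtain $\zeta\D u_k\to\zeta\D u$ in $L^2$. Hence $u$ satisfies \eqref{EL} in $\T^3\setminus\Sigma$, and $\D u_k\to\D u$ almost everywhere along a subsequence.

A compact set of finite $\HH^1$-measure in $\R^3$ has zero $H^1$-capacity \cite[Section 4.7]{EG}. So there are smooth functions $0\le\chi_j\le1$, equal to $1$ near $\Sigma$, with $\chi_j\to0$ in $H^1$ and almost everywhere. For $\varphi\in H^1\cap L^\infty$, use $(1-\chi_j)\varphi$ in \eqref{EL} and let $j\to\infty$. The term containing $\p_zF\in L^1$ converges by dominated convergence. This proves (i).

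For (ii), set
\[
q_k=(2f_E+Q\cdot\p_Qf_E)(Q_k,\D Q_k),
\]
and define $q$ in the same way from $Q$. By (i), the identity \eqref{radial} holds for $Q$ as well as for $Q_k$. The field $D\Phi(Q)Q$ is a Lipschitz function of $u$, so $D\Phi(Q_k)Q_k\to D\Phi(Q)Q$ in $L^2$. Therefore $\int q_k\to\int q$.

By \eqref{M}, $q_k\ge c|\D u_k|^2\ge0$. Since $q_k\to q$ almost everywhere, Scheff\'e's lemma gives $q_k\to q$ in $L^1$. Thus $|\D u_k|^2$ is equi-integrable, and $u_k\to u$ in $H^1$. Finally, $\mu$ is now absolutely continuous, so $\mu(\Sigma)=0$ and $\HH^1(\Sigma)=0$.
\end{proof}

\section{Global existence and proofs of Theorems \ref{thm1} and \ref{thm2}}

We discretize in time by minimization, so that every approximate $Q$-tensor is a tame stationary solution. For a divergence-free field $\phi$, write
\[
\mathcal L(Q)\phi=\phi\cdot\D Q-S(\D\phi,Q).
\]
A direct computation gives $\sigma^L:\D\phi=-S(\D\phi,Q)\cdot H$. If $u=\Phi(Q)$ satisfies \eqref{stat} with force \eqref{h}, then
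\begin{equation}\label{force}
(H,\phi\cdot\D Q)=\int\sigma^E:\D\phi\,dx,\qquad
(H,\mathcal L(Q)\phi)=\int(\sigma^E+\sigma^L):\D\phi\,dx .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
\ \par\noindent{\bf Step 1. The approximate solutions.}
Fix $n\ge2$. Let $V_n$ be the space of divergence-free trigonometric polynomials of degree at most $n$, and let $\tau\in(0,1)$. Put $Q^0=Q_0$, and let $v^0$ be the $L^2$-projection of $v_0$ onto $V_n$.

Given $(Q^j,v^j)$, set $\ell^j=\mathcal L(Q^j)v^j\in L^2$. For $0<s\le\tau$, let $Q^j_s$ be a minimizer of
\begin{equation}\label{step}
E(Q)+\frac1{2s}\|Q-Q^j+s\ell^j\|^2,\qquad\text{and put}\quad H^j_s=\frac{Q_s^j-Q^j}s+\ell^j .
\end{equation}
The sets of minimizers are compact in $L^2$ and have closed graph in $s$. So $Q_s^j$ can be chosen Borel measurable in $s$. Define $Q^{j+1}=Q_\tau^j$, and define $v^{j+1}\in V_n$ by
\begin{equation}\label{fluid}
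\begin{split}
(v^{j+1}-v^j,\phi)={}&-\tau(\D v^j,\D\phi)-\tau(v^j\cdot\D v^j,\phi)\\
&-\int_0^\tau(H_s^j,\mathcal L(Q^j)\phi)\,ds\qquad\text{for all }\phi\in V_n .
\end{split}
\end{equation}

Up to a constant, \eqref{step} is the implicit Euler functional of $E(Q)+(\ell^j,Q-Q^j)$. With $W_s=(Q^j_s-Q^j)/s$, De Giorgi's identity \cite[Theorem 3.1.4]{AGS} states that
\[
E(Q^{j+1})+\tau(\ell^j,W_\tau)+\frac\tau2\|W_\tau\|^2+\frac12\int_0^\tau\|W_s\|^2\,ds=E(Q^j).
\]
Substitute $W_s=H_s^j-\ell^j$, and add \eqref{fluid} with $\phi=v^j$. The coupling terms cancel, and we obtain
\begin{equation}\label{disc}
\mathcal E^{j+1}+\mathcal D^j=\mathcal E^j+\tfrac12\|v^{j+1}-v^j\|^2,
\end{equation}
where $\mathcal E^j=E(Q^j)+\frac12\|v^j\|^2$ and
\[
\mathcal D^j=\tau\|\D v^j\|^2+\frac\tau2\|H^j_\tau\|^2+\frac12\int_0^\tau\|H_s^j\|^2\,ds .
\]

As long as $\mathcal E^j\le\mathcal E(0)+1$, there is a constant $C_n\geq1$, independent of $\tau$ and $j$, such that
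\[
\|\ell^j\|^2\le C_n,\qquad\tfrac12\|v^{j+1}-v^j\|^2\le C_n\tau(\tau+\mathcal D^j).
\]
Choose $\tau=\tau_n$ with $C_n\tau\le n^{-2}$. By induction from \eqref{disc},
\begin{equation}\label{disc2}
\mathcal E^j+(1-n^{-2})\sum_{l=i}^{j-1}\mathcal D^l\le\mathcal E^i+\frac1n\qquad\text{for }0\le i\le j\le n/\tau .
\end{equation}
Comparison with $Q^j$ in \eqref{step} gives
\begin{equation}\label{near}
E(Q_s^j)\le\mathcal E(0)+2,\qquad\|Q_s^j-Q^j\|\le C\sqrt\tau .
\end{equation}

For $t\in(j\tau,(j+1)\tau]$, we set
\begin{gather*}
v_n(t)=v^j,\qquad Q_n^-(t)=Q^j,\qquad(Q_n^+,H_n^+)(t)=(Q^j_\tau,H^j_\tau),\\
(\hat Q_n,\hat H_n)(t)=(Q^j_{t-j\tau},H^j_{t-j\tau}).
\end{gather*}

\medskip\noindent{\bf Step 2. Weak limits.}
Fix $T>0$. By \eqref{disc2} and \eqref{near}, we have the following bounds:
\begin{itemize}
\item $\Phi(Q_n^\pm)$ and $\Phi(\hat Q_n)$ are bounded in $L^\infty(0,T;H^1)$;
\item $v_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$;
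\item $H_n^+$ and $\hat H_n$ are bounded in $L^2(0,T;L^2)$.
\end{itemize}
The piecewise linear interpolant of the $Q^j$ has time derivative
\begin{equation}\label{Qeq}
H_n^+-\mathcal L(Q_n^-)v_n .
\end{equation}
This is bounded in $L^2(0,T;L^{3/2})$, because $Q_n^-$ is bounded in $L^\infty(0,T;L^{12})$. By \eqref{fluid}, the piecewise linear interpolant of the $v^j$ has time derivative bounded in $L^2(0,T;H^{-3})$.

We apply the Aubin-Lions lemma, \eqref{near} and the bound for $v^{j+1}-v^j$. Along a subsequence, and for every $T$, we get
\begin{gather*}
Q_n^\pm,\ \hat Q_n\to Q\quad\text{in }L^2,\text{ uniformly on }(0,T],\\
v_n\to v\quad\text{in }L^2(0,T;L^2),\qquad v_n\rightharpoonup v\quad\text{in }L^2(0,T;H^1).
\end{gather*}
Moreover, $v_n(t)\rightharpoonup v(t)$ in $L^2$ for every $t$. The limits are weakly continuous in time and take the initial data. For every $t$, the images under $\Phi$ of the three approximations of $Q(t)$ converge weakly in $H^1$ to $u(t)=\Phi(Q(t))$. Let $H(t)$ be the distribution defined from $Q(t)$ by \eqref{H}.

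\medskip\noindent{\bf Step 3. Strong convergence.}
Let $(Q_n,H_n)$ denote either $(Q_n^+,H_n^+)$ or $(\hat Q_n,\hat H_n)$, and put $u_n=\Phi(Q_n)$. By Lemma \ref{min}, each $u_n(t)$ is a tame stationary solution. Its force is given by \eqref{h} with $H_n(t)$.

Fix $t$, and take any subsequence along which $\|H_n(t)\|$ is bounded. If $H_n(t)\rightharpoonup H'$ along a further subsequence, then the forces converge weakly in $L^2$ to $-D\Phi(Q(t))^{-1}(H'+f'(Q(t)))$. Proposition \ref{compact}(i) and Lemma \ref{test} show that $H'=H(t)$. Together with Proposition \ref{compact}(ii), this gives
\begin{equation}\label{slice}
H_n(t)\rightharpoonup H(t)\ \text{ in }L^2,\qquad u_n(t)\to u(t)\ \text{ in }H^1
\end{equation}
along the original subsequence.

The set of $t\in(0,T)$ with $\|H_n(t)\|>M$ has measure at most $C/M^2$. Therefore, for each smooth $\psi$, the functions $(H_n(t)-H(t),\psi)$ and $\|u_n(t)-u(t)\|_{H^1}$ tend to zero in measure on $(0,T)$. In view of the bounds in Step 2,
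\begin{equation}\label{strong}
H_n\rightharpoonup H\ \text{ in }L^2(0,T;L^2),\qquad u_n\to u\ \text{ in }L^2(0,T;H^1).
\end{equation}
Since $Q_n^-$ is a time translate of $Q_n^+$, we also have $\Phi(Q_n^-)\to u$ in $L^2(0,T;H^1)$.

By Fatou's lemma, $\liminf_n\|H_n(t)\|<\infty$ for almost every $t$. For such $t$, Proposition \ref{compact} gives the partial regularity of $Q(t)$. By \eqref{slice}, the identity \eqref{stat} also passes to the limit. So \eqref{force} holds for $(Q(t),H(t))$.

\medskip\noindent{\bf Step 4. The equations.}
By \eqref{strong} and the bound in $L^{12}$, the gradients $\D Q_n^-$ and the quadratic expressions in $Q_n^-$ converge strongly in $L^2(0,T;L^2)$. We may therefore pass to the limit in \eqref{Qeq}, which gives \eqref{BE3}.

For a divergence-free trigonometric polynomial $\phi$, we have $\mathcal L(Q_n^-)\phi\to\mathcal L(Q)\phi$ in $L^2(0,T;L^2)$. Hence \eqref{fluid} yields
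\[
\frac d{dt}(v,\phi)+(\D v,\D\phi)+(v\cdot\D v,\phi)=-(H,\mathcal L(Q)\phi).
\]
By \eqref{force} and density, this is \eqref{BE1}.

It remains to prove \eqref{EI}. Along a subsequence, $E(Q_n^-(s))+\frac12\|v_n(s)\|^2\to\mathcal E(s)$ for almost every $s$, and $\mathcal E^0\to\mathcal E(0)$. The sum in \eqref{disc2} is a time integral of
\[
\|\D v_n\|^2+\tfrac12\|H_n^+\|^2+\tfrac12\|\hat H_n\|^2 .
\]
Both $H_n^+$ and $\hat H_n$ converge weakly to $H$. So \eqref{EI} follows from \eqref{disc2} by lower semicontinuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Use the same scheme with $v^j=0$, $\ell^j=0$ and $\tau=1/n$, and omit \eqref{fluid}. Then \eqref{disc} becomes $E(Q^{j+1})+\mathcal D^j=E(Q^j)$. In particular,
\[
\|Q^j-Q_0\|^2\le2j\tau E(Q_0).
\]
So the bounds for $Q$ and $H$ in Step 2 hold on bounded time intervals, without any coercivity of $f$.

In Step 3, the convergence $H_n\rightharpoonup H$ used only part (i) of Proposition \ref{compact}, which does not require \eqref{M}. Passing to the limit in \eqref{Qeq} gives $\p_tQ=H$. The energy inequality follows by lower semicontinuity. The partial regularity follows from Proposition \ref{compact}(i), applied at the times where $\liminf_n\|H_n(t)\|<\infty$.
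\end{proof}

\end{document}
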